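\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the Heegaard genus formula\\ for Haken manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let an orientable essential surface $Q$ cut a compact orientable
$3$-manifold $M$ into pieces $M^1,\dots,M^k$, and let $n_j$ be the
largest number of disjoint, pairwise nonparallel essential annuli in
$M^j$. We give an elementary proof that the relative Heegaard genera
satisfy
\[
g(M,\partial M)\ge\frac15\Big(\sum_j g(M^j,\partial M^j)-k+5
-2\chi(\partial M)+\chi(Q)-\sum_j n_j\Big).
\]
This sharpens an inequality of Schultens, whose last two terms are four
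times as large. The proof uses a single Heegaard spine and outermost
arcs in a system of disks.
\end{abstract}

Heegaard genus is additive under connected sum \cite{Ha}. When manifolds
are glued along an incompressible surface, the genus can be much smaller
than amalgamation predicts. J.~Schultens \cite{Sch} bounded the loss in
terms of the surface and of the essential annuli in the pieces. The
purpose of this note is to give a short proof of her theorem.

Write $g(M,\partial M)$ for the least genus of a Heegaard splitting of
$M$ that has all of $\partial M$ on one side. With the notation of the
abstract, we show that
\begin{equation}\label{eq:genus}
g(M,\partial M)\ge\frac15\Big(\sum_j g(M^j,\partial M^j)-k+5
-2\chi(\partial M)+\chi(Q)-\sum_j n_j\Big).
\end{equation}
The formula of \cite[Theorem 4.4]{Sch} ends in $4\chi(Q)-4\sum_j n_j$
instead. It follows from (\ref{eq:genus}) because $\chi(Q)\le0$ there:
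disks and spheres are tacitly excluded, as they must be (Remark
\ref{rem:disk}). We also prove the Main Theorem of \cite{Sch}, which is
phrased in terms of generalized Heegaard splittings, again with better
constants. The surface $Q$ need not be boundary incompressible.

The proof in \cite{Sch} untelescopes a splitting of $M$ into strongly
irreducible ones and builds generalized splittings of the pieces. It then
estimates their complexity by means of an annulus count from \cite{SS}
and a series of destabilizations. None of these steps is needed here. We
choose a spine of minimal genus that meets $Q$ as few times as possible
and cut it along $Q$. Each intersection point costs one extra tunnel. An
outermost arc makes each intersection point ``point'' to one side of $Q$.
If it points along an arc of the spine that runs straight back to $Q$,
then that arc spans an annulus. An Euler characteristic count bounds the
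number of the other points.

The closest earlier approach is K.~Johannson's. For closed $M$ and
acylindrical, atoroidal pieces he proved
$\sum_j g(M^j)\le5g(M)+2g(Q)$, also by cutting a spine along $Q$; see
\cite[Proposition 23.40]{Jo2}, which we quote from \cite{Sch}. The
principle that, apart from annuli, the genus alone limits the number of
intersection points is also his \cite{Jo1}. Schultens set this approach
aside because of the work needed to control the intersection points
\cite[Section 2]{Sch}. Our contribution is a short way to do so that
allows annuli and boundary. Lemmas \ref{lem:slide} and \ref{lem:loop}
below are the familiar steps from proofs of Haken's lemma; see
\cite{Ja,O}, and especially \cite{ST}, which follows Johannson. For other
bounds, including a better one when the pieces are small, see
\cite{BD,BSS}.

Section 1 fixes terminology. Section 2 positions the spine and assigns
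the directions. Section 3 finds the annuli and counts the remaining
points. Section 4 deduces the theorems.

\section{Preliminaries}

Manifolds and surfaces are compact and orientable, and surfaces are
properly embedded. We write $X|F$ for $X$ cut along $F$. General
background can be found in \cite{Ja}.

\begin{defn}
A surface is \underline{incompressible} if it has no sphere component and
no compressing disk. By the loop theorem its components are then
$\pi_1$-injective. It is \underline{essential} if, in addition, no
component is boundary parallel. We let $n(X)$ be the largest number of
disjoint, pairwise nonparallel essential annuli in $X$.
\end{defn}

\begin{defn}
A \underline{compression body} $W$ is built from a collar of a closed
connected surface $\partial_+W$ by attaching $2$-handles to the far side
of the collar and filling the spheres on that side with balls. The rest
of its boundary is $\partial_-W$. Its \underline{index} is
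$J(W)=\chi(\partial_-W)-\chi(\partial_+W)$.
\end{defn}

We use two standard facts: $W$ is irreducible, and a closed connected
incompressible surface in $W$ is parallel to a component of
$\partial_-W$. The following consequence is also well known.

\begin{lem}\label{lem:cut}
Let $P$ be an incompressible surface in a compression body $W$, with
$\partial P\subset\partial_+W$ and with no closed component. Then $W|P$
is a union of compression bodies whose negative boundaries make up
$\partial_-W$.
\end{lem}

\begin{proof}
A component $R$ of $W|P$ is irreducible, and $\pi_1R$ injects into
$\pi_1W$. Take a component of $\partial R$ that meets $\partial_+W$,
compress it into $R$ as far as possible, and fill spheres with balls.
This gives a compression body $C\subset R$. Each component of
$\partial_-C$ is incompressible in $R$, hence in $W$, so it cobounds a
product with a component of $\partial_-W$. That product misses
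$\partial_+W$, so it misses $P$ and the interior of $C$. Thus $R$ is $C$
with a collar added along $\partial_-C$.
\end{proof}

\begin{defn}
Let $X$ be a $3$-manifold, possibly disconnected, whose boundary
components are divided into two sets $\partial_-X$ and $\partial_+X$. Let
$\Gamma\subset X$ be a finite graph that meets $\partial X$ only in
valence one vertices on $\partial_-X$. Let $V$ be a regular neighborhood
of $\partial_-X\cup\Gamma$, and call $W=\overline{X-V}$ the
\underline{exterior} of $\Gamma$. We say that $\Gamma$ is a
\underline{spine} if $W$ is a union of compression bodies with
$\partial_-W=\partial_+X$. Put
\[
h(\Gamma)=\#\{\text{edges}\}-\#\{\text{interior vertices}\}
=|\Gamma\cap\partial X|-\chi(\Gamma),
\]
and let $h(X)$ be the minimum of $h(\Gamma)$ over all spines. When we cut
along a surface $F$ disjoint from $\partial_+X$, we always set
$\partial_+(X|F)=\partial_+X$.
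\end{defn}

Thus $\Gamma$ is a spine exactly when $V\cup W$ is a Heegaard splitting
of each component of $X$, spheres being allowed in $\partial_-V$. Every
Heegaard splitting arises in this way, and $J(V)=2h(\Gamma)$. The number
$h(X)$ is additive over components. If $X$ is connected and
$\partial_+X=\emptyset$, then
\begin{equation}\label{eq:h}
h(X)=g(X,\partial X)-1+\tfrac12\chi(\partial X).
\end{equation}

\section{The Construction}

We work under the following \underline{standing hypotheses}. The manifold
$M$ is connected and irreducible, and $\partial_+M$ contains no sphere.
The surface $Q\subset M$ is nonempty and incompressible,
$\partial Q\subset\partial_-M$, and no component of $Q$ is parallel to a
component of $\partial_+M$. A reader interested only in (\ref{eq:genus})
may take $\partial_+M=\emptyset$.

Among the spines with $h(\Gamma)=h(M)$ that are in general position with
$Q$, choose one that minimizes $|\Gamma\cap Q|$. After pruning, it has no
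interior vertex of valence one. It has no isolated vertex, since
$M\ne S^3$. Let $M=V\cup_SW$ be the corresponding splitting, with $V$
thin. Then $Q\cap V$ consists of a collar of $\partial Q$ and one
\underline{meridian} disk $\mu_w$ for each $w\in\Gamma\cap Q$. Put
$P=Q\cap W$.

\begin{lem}\label{lem:P}
The surface $P$ is incompressible in $W$ and has no closed component.
\end{lem}

\begin{proof}
The boundary of a compressing disk $E\subset W$ for $P$ would bound a
disk $E'\subset Q$ containing a meridian. The sphere $E\cup E'$ bounds a
ball. The interior of this ball misses $Q$, because no component of $Q$
lies in a ball. Pushing $E'$ across the ball, or rather applying the
inverse isotopy to $\Gamma$, lowers $|\Gamma\cap Q|$. So $P$ is
incompressible. A closed component of $P$ would be a component of $Q$
parallel to a component of $\partial_-W=\partial_+M$.
\end{proof}

\begin{lem}\label{lem:D}
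There is a surface $D\subset W$, transverse to $P$, whose components are
disks with boundary in $S$ and incompressible annuli joining $S$ to
$\partial_+M$, such that
\begin{enumerate}
\item[(a)] $D$ meets every $\partial\mu_w$;
\item[(b)] no circle of $D\cap P$ bounds a disk in $D$ or in $P$;
\item[(c)] no arc of $D\cap P$ cuts a disk off $P$;
\item[(d)] $\partial D$ and $\partial P$ form no bigon in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a union $D$ of such disks and annuli admissible if no
$\partial\mu_w$ can be homotoped off $D$ in $W$. Each $\partial\mu_w$ is
nontrivial in $\pi_1W$, since $P$ is incompressible and $Q$ has no sphere
component. So if $\partial_+M=\emptyset$, a complete system of disks for
the handlebody $W$ is admissible.

Otherwise $W$ is $\partial_+M\times I$ with $1$-handles attached, and we
begin with their cocores. If $\partial\mu_w$ can be homotoped off these,
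it is homotopic to an essential loop in $\partial_+M$. That loop is
unique up to homotopy in $\partial_+M$, by the free product decomposition
of $\pi_1W$. In each component of $\partial_+M$ choose an essential
simple closed curve that has nonzero geometric intersection with each of
the finitely many loops arising there. (The image of any essential simple
curve under a high power of an Anosov or pseudo-Anosov map will do.) The
cocores, together with vertical annuli over these curves that miss the
$1$-handles, form an admissible surface.

Now take an admissible $D$ for which $D\cap P$ has the fewest arcs and,
subject to that, the fewest circles. Then (a) holds. If (b) or (d)
failed, an isotopy across an innermost disk of $P$ or an innermost bigon
would simplify $D\cap P$. If (c) failed, boundary compressing $D$ along
an outermost disk of $P$ would give a union $D'$ of disks and annuli with
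fewer arcs. Up to isotopy, $D$ is recovered from $D'$ by a band sum
arbitrarily close to $S$. So any loop that can be homotoped off $D'$ can
be homotoped off $D$, and $D'$ would be admissible, a contradiction.
\end{proof}

\begin{defn}
An arc $a$ of $D\cap P$ has both endpoints on $S$, so it cuts off at
least one disk $\Delta\subset D$ with $\partial\Delta=a\cup\beta$ and
$\beta\subset S$. We call $\Delta$ a \underline{cap} and the closed arc
$\beta$ its \underline{base}.
\end{defn}

A cap may meet $P$ in its interior. An arc of $D\cap P$ that starts at an
interior point of $\beta$ cuts off a smaller cap inside $\Delta$.

\begin{lem}\label{lem:slide}
The base of a cap never meets a meridian in exactly one point.
\end{lem}

\begin{proof}
Suppose that the base of $\Delta$ meets $\mu_w$ exactly once. Enlarge
$\Delta$ slightly in $D$ to a disk $\Delta'$, cut off by an arc $a'$
parallel to $a$ and disjoint from $Q$. Extend the ends of $a'$ through
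$V$, parallel to $Q$, until they reach $\Gamma\cup\partial_-M$. Add this
arc to $\Gamma$, and delete a short open arc of $\Gamma$ around $w$.

The addition changes the exterior by a $1$-handle with cocore $\Delta'$.
The deletion attaches a $2$-handle along $\partial\mu_w$, which crosses
$\partial\Delta'$ once. These handles cancel, so the new graph is a
spine. It has the same value of $h$ as $\Gamma$ and meets $Q$ in fewer
points, a contradiction.
\end{proof}

\begin{cons}\label{cons}
(Directions) Fix $w\in\Gamma\cap Q$. By Lemma \ref{lem:D}(a), some cap
has a base that meets $\mu_w$. Choose such a cap $\Delta_w$, with
boundary $a_w\cup\beta_w$, so that $\ell(w)=|\beta_w\cap P|$ is as small
as possible. By passing to a smaller cap we see that, for every
$v\in\Gamma\cap Q$,
\begin{equation}\label{eq:order}
\text{if the interior of $\beta_w$ meets $\mu_v$, then $\ell(v)<\ell(w)$.}
\end{equation}
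In particular the interior of $\beta_w$ misses $\mu_w$. By Lemma
\ref{lem:slide}, both endpoints of $\beta_w$ then lie on $\mu_w$. So
$a_w$ and two radii of $\mu_w$ form a simple closed curve $c_w\subset Q$
through $w$.

Along $a_w$ the cap $\Delta_w$ lies on one side of the two-sided surface
$Q$, and both ends of $\beta_w$ leave $\mu_w$ on that side. We say that
$w$ \underline{points to} the component of $\Gamma|Q$ that leaves $w$ on
that side.
\end{cons}

\begin{lem}\label{lem:loop}
Each $c_w$ is nontrivial in $\pi_1M$.
\end{lem}

\begin{proof}
Otherwise some $c_w$ bounds a disk in $Q$. The curves $c_w$ are pairwise
disjoint, so we may take this disk innermost. It contains no other point
$v$ of $\Gamma\cap Q$, for it would then contain $c_v$. Hence $a_w$ cuts
a disk off $P$, contrary to Lemma \ref{lem:D}(c).
\end{proof}

\section{How many points fail to give annuli?}

\begin{defn}
A \underline{branch} is a component $T$ of $\Gamma|Q$. Its
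\underline{ends} are its endpoints on the copies of $Q$, and $e(T)$ is
their number. A \underline{free tree} is a branch that is a tree and is
disjoint from $\partial M$. A \underline{segment} is a free tree with
exactly two ends.
\end{defn}

Since $\Gamma$ was pruned, every free tree has at least two ends, and a
segment is an arc. We give an end the name of the point of
$\Gamma\cap Q$ from which it comes.

\begin{lem}\label{lem:tree}
If $w$ minimizes $\ell$ among the ends of a free tree $T$, then $w$ does
not point to $T$. Hence at most $e(T)-1$ points of $\Gamma\cap Q$ point
to $T$.
\end{lem}

\begin{proof}
The component $B$ of $V|Q$ containing $T$ is a ball. If $w$ points to
$T$, then $\beta_w$ starts in $\partial B$. It could leave $\partial B$
only through the meridian at an end of $T$, and (\ref{eq:order}) forbids
this. So $\Delta_w$ is a homotopy from $c_w$ to a loop in $B$, contrary
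to Lemma \ref{lem:loop}.
\end{proof}

\begin{lem}\label{lem:annulus}
If $w$ points to a segment $s$, then $s$ is a spanning arc of an
incompressible annulus $A_s\subset M|Q$ with boundary on the copies of
$Q$. This annulus meets $\Gamma|Q$ only in $s$ and meets $W|P$ in one
disk. The annuli belonging to different segments are disjoint.
\end{lem}

\begin{proof}
Let $v$ be the other end of $s$. By Lemma \ref{lem:tree}, $v\ne w$. Let
$U\subset S$ be the tube around $s$. By Lemma \ref{lem:D}(d), every arc
of $\partial D\cap U$ runs from $\mu_w$ to $\mu_v$. Now $\beta_w$ meets
$\mu_w$ only at its two endpoints, and it enters $U$ at both. So
$\beta_w\cap U$ consists of exactly two arcs. It follows that $\beta_w$
meets $\mu_v$ in exactly two points $x$ and $y$, and that these are the
first and the last point of $P$ in the interior of $\beta_w$.

The arc of $D\cap P$ that starts at $x$ must end at $y$. Otherwise it
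would cut off from $\Delta_w$ a cap whose base meets $\mu_v$ only at $x$,
contrary to Lemma \ref{lem:slide}. Between this arc and $a_w$ lies a
rectangle of $\Delta_w$, whose interior misses $P$ by Lemma
\ref{lem:D}(b). Its other two sides are disjoint spanning arcs of $U$.
Extending these radially inward to $s$ closes the rectangle up to an
annulus $A_s$. One boundary curve of $A_s$ is $c_w$, so $A_s$ is
incompressible by Lemma \ref{lem:loop}.

Different segments use different components of $D|P$ and of $V|Q$, so
their annuli are disjoint in $M|Q$.
\end{proof}

\begin{lem}\label{lem:count}
At most $4h(M)$ points of $\Gamma\cap Q$ point to branches that are not
segments.
\end{lem}

\begin{proof}
Give each branch the weight
$\omega(T)=e(T)+2|T\cap\partial M|-2\chi(T)$. Each cut creates two ends
and raises the Euler characteristic by one, so
\[
\sum_T\omega(T)=2|\Gamma\cap\partial M|-2\chi(\Gamma)=2h(M).
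\]
A segment has weight $0$. It therefore suffices to show that at most
$2\omega(T)$ points point to any other branch $T$. If $T$ meets
$\partial M$ or contains a cycle, there are at most $e(T)\le\omega(T)$
such points. Otherwise $T$ is a free tree with $e(T)\ge3$, and by Lemma
\ref{lem:tree} there are at most $e(T)-1\le2(e(T)-2)=2\omega(T)$.
\end{proof}

\section{Assembling the inequality}

The Main Theorem is the sum of two estimates, one for cutting along
annuli and one for regluing them.

\begin{prop}\label{prop:cut}
Under the standing hypotheses, $N=M|Q$ contains a family $\mathcal A$ of
disjoint incompressible annuli, with boundary in $\partial_-N$, such that
\[
h(N|\mathcal A)\le5h(M).
\]
\end{prop}

\begin{proof}
The graph $\Gamma|Q\subset N$ has exterior $W|P$, so it is a spine by
Lemmas \ref{lem:cut} and \ref{lem:P}. Each cut adds one edge, so
$h(\Gamma|Q)=h(M)+|\Gamma\cap Q|$.

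Let $\mathcal A$ consist of the annuli of Lemma \ref{lem:annulus}. By
Lemma \ref{lem:tree} no two points point to the same segment, so Lemma
\ref{lem:count} gives $|\Gamma\cap Q|-|\mathcal A|\le4h(M)$. Delete from
$\Gamma|Q$ the segments that lie in $\mathcal A$. What remains is a graph
in $N|\mathcal A$ whose exterior is $W|P$ cut along one disk for each
annulus. By Lemma \ref{lem:cut} it is again a spine. Hence
\[
h(N|\mathcal A)\le h(M)+|\Gamma\cap Q|-|\mathcal A|\le5h(M).\qedhere
\]
\end{proof}

The observation that boundary parallel and mutually parallel annuli can
be discarded is also used, in a different setting, in
\cite[Lemma 3.7]{Sch}.

\begin{prop}\label{prop:glue}
If $\mathcal A$ is a family of disjoint incompressible annuli in a
$3$-manifold $X$, with boundary in $\partial_-X$, then
\[
h(X)\le h(X|\mathcal A)+n(X).
\]
\end{prop}

\begin{proof}
Suppose that some $A\in\mathcal A$ is boundary parallel, or parallel to
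another member of $\mathcal A$. Choose such a parallelism
$Z\cong A\times I$ innermost. Any further member of $\mathcal A$ inside
the solid torus $Z$ would be parallel in $Z$ to $A$ or into $\partial X$,
so there is none. Thus $Z$ is a component of $X|\mathcal A$, and $h(Z)=0$
by (\ref{eq:h}). Regluing along $A$ merely attaches $Z$ as a collar to
another component. So removing $A$ from $\mathcal A$ does not change
$h(X|\mathcal A)$. We may therefore assume that $|\mathcal A|\le n(X)$.

Take a spine realizing $h(X|\mathcal A)$ and isotope its boundary
vertices off the copies of $\mathcal A$. Regard it as a graph in $X$, and
add a spanning arc of each annulus. An annulus cut along a spanning arc
is a disk. So the new exterior is the old one with a $1$-handle attached
to the positive boundary for each annulus, and it is still a union of
compression bodies. Hence $h(X)\le h(X|\mathcal A)+|\mathcal A|$.
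\end{proof}

A \underline{generalized Heegaard splitting}
$M=(V_1\cup W_1)\cup\dots\cup(V_m\cup W_m)$ is a chain of Heegaard
splittings of submanifolds, glued along
$\partial_-W_i=\partial_-V_{i+1}$.

\begin{thm}[The Main Theorem]\label{thm:main}
Let $M$ and $Q$ satisfy the standing hypotheses, let $M^1,\dots,M^k$ be
the components of $M|Q$, and put $n_j=n(M^j)$. Then
\begin{equation}\label{eq:main}
h(M|Q)\le5h(M)+\sum_jn_j.
\end{equation}
In particular, let $(V_1\cup W_1)\cup\dots\cup(V_m\cup W_m)$ be any
generalized Heegaard splitting of a connected irreducible $M$, and let
$Q$ be a nonempty essential surface with
$\partial Q\subset\partial_-V_1$. Then there are Heegaard splittings
$M^j=V^j\cup W^j$ with
\[
\sum_iJ(V_i)\ge\frac15\Big(\sum_jJ(V^j)-2\sum_jn_j\Big).
\]
\end{thm}

\begin{proof}
Propositions \ref{prop:cut} and \ref{prop:glue} give (\ref{eq:main}).

For the second statement put $\partial_-M=\partial_-V_1$ and
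$\partial_+M=\partial_-W_m$, so that the standing hypotheses hold. The
generalized splitting builds $M$ from $\partial_-M\times I$ by attaching
handles. Each $W_i$ contributes only $2$- and $3$-handles. Each $V_i$
contributes only $0$- and $1$-handles, and $J(V_i)/2$ is the number of
its $1$-handles minus the number of its $0$-handles. Reordering the
handles by index gives a Heegaard splitting, so
$2h(M)\le\sum_iJ(V_i)$. Now choose splittings of the pieces with
$J(V^j)=2h(M^j)$ and apply (\ref{eq:main}).
\end{proof}

A Heegaard splitting is a generalized one, and $\chi(Q)\le0$ when $Q$ has
no disk component. So Theorem \ref{thm:main} contains
\cite[Theorem 4.3]{Sch}, which assumes strong irreducibility and has
$6\chi(Q)-8\sum_jn_j$ in place of $-2\sum_jn_j$.

Irreducibility of $M$ is assumed in \cite[Theorem 4.4]{Sch} but not in
the abstract of that paper. We prove the genus formula without it.

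\begin{thm}\label{thm:genus}
Inequality (\ref{eq:genus}) holds for every compact connected orientable
$3$-manifold $M$ and every nonempty orientable incompressible surface
$Q\subset M$.
\end{thm}

\begin{proof}
Take $\partial_+M=\emptyset$. Since
$\sum_j\chi(\partial M^j)=\chi(\partial M)+2\chi(Q)$, formula
(\ref{eq:h}) turns (\ref{eq:main}) into
\[
\sum_jg(M^j,\partial M^j)-k+\tfrac12\chi(\partial M)+\chi(Q)
\le5g(M,\partial M)-5+\tfrac52\chi(\partial M)+\sum_jn_j,
\]
which is (\ref{eq:genus}). This settles the irreducible case.

We extend (\ref{eq:main}) to reducible $M$ by induction on $h(M)$.
Surgery along innermost disks of $Q$ gives a sphere $\Sigma$ that misses
$Q$ and bounds no ball. Cut $M$ along $\Sigma$ and cap off with two balls
to obtain $M'$, in which $Q$ is still incompressible. Relative genus is
additive under connected sum \cite{Ha,CG}, and $g(S^1\times S^2)=1$. So
whether or not $\Sigma$ separates, (\ref{eq:h}) gives
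\[
h(M')=h(M)-1,\qquad h(M'|Q)=h(M|Q)-1.
\]
Also $n(M'|Q)\le n(M|Q)$. Indeed, annuli in $M'|Q$ can be pushed off the
two balls, and a region of parallelism in $M|Q$ is irreducible and so
cannot contain $\Sigma$.

No component of $M'$ is $S^3$, since $\Sigma$ bounds no ball and
$Q\neq\emptyset$. Thus each component has $0\le h<h(M)$. It satisfies
(\ref{eq:main}) by induction if it meets $Q$, and trivially if it does
not. Summing, we get
$h(M|Q)\le5h(M')+n(M'|Q)+1\le5h(M)+n(M|Q)$.
\end{proof}

We close with two remarks on how the formula compares with its
predecessors.

\begin{rem}\label{rem:disk}
The statements in \cite{Sch} must be read as excluding disks and spheres.
For a meridian disk of a solid torus, the formula there would say
$1\ge8/5$. For a nonseparating sphere in $S^1\times S^2$ it would say
$1\ge12/5$. Inequality (\ref{eq:genus}) does allow disks, and it is an
equality in the first example.
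\end{rem}

\begin{rem}
For closed $M$ and connected separating $Q$, inequality (\ref{eq:genus})
reads
\[
g(M^1)+g(M^2)\le5g(M)+2g(Q)-5+n_1+n_2 .
\]
When the pieces contain no essential annuli, this recovers Johannson's
inequality. In \cite{Sch} the coefficient of $g(Q)$ is $8$ rather than
$2$.
\end{rem}

\end{document}
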